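# A short proof that heat, Poisson and related maximal operators diminish variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carneiro, Finder and Sousa proved that the maximal operator associated with $au_{tt}-bu_t+\Delta u=0$ diminishes variation. We prove their theorem in full using the one-variable second derivative test and one summation by parts. The same argument gives their periodic, spherical and non-tangential theorems. It also answers their question about the fractional heat kernels of order $1<\alpha<2$.

## 1. Introduction

Let $a,b\ge0$, not both zero. For $\xi\in\mathbb R^d$, let $\mu(\xi)$ be the nonnegative root of
$$a\mu^2+b\mu=4\pi^2|\xi|^2 .$$
Define $\varphi_t$ by $\widehat{\varphi_t}=e^{-t\mu}$, where $\widehat v(\xi)=\int v(x)e^{-2\pi ix\cdot\xi}\,dx$. The choices $(a,b)=(0,1)$ and $(1,0)$ give the Gauss and Poisson kernels. For a function $f$, put
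$$u(x,t)=\varphi_t*|f|(x),\qquad u^*(x)=\sup_{t>0}u(x,t).$$
Write $V$ for the pointwise total variation. The main theorem of [CFS] is the following.

**Theorem 1.**

1. If $1<p\le\infty$ and $f\in W^{1,p}(\mathbb R)$, then $u^*\in W^{1,p}(\mathbb R)$ and $\|(u^*)'\|_p\le\|f'\|_p$.
2. If $f\in W^{1,1}(\mathbb R)$, then $u^*$ is bounded and has a weak derivative with $\|(u^*)'\|_1\le\|f'\|_1$.
3. If $f$ has bounded variation on $\mathbb R$, then $V(u^*)\le V(f)$.
4. If $d>1$, $p\in\{2,\infty\}$ and $f\in W^{1,p}(\mathbb R^d)$, then $u^*\in W^{1,p}(\mathbb R^d)$ and $\|\nabla u^*\|_p\le\|\nabla f\|_p$.

### Previous work

Carneiro and Svaiter [CS] proved Theorem 1 for the Gauss and Poisson kernels. Carneiro, Finder and Sousa [CFS] simplified the argument and extended it to all $(a,b)$. Theirs is the simplest complete proof I know of.

Bortz, Egert and Saari [BES] extended the energy inequality to rough coefficients and to the $p$-Laplace flow. González-Riquelme [GR] treated fractional Poisson kernels. All these proofs use a comparison principle to show that $u^*$ is subharmonic, in the appropriate sense, on the set $\{u^*>|f|\}$.

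Recently Carneiro and Weigt [CW] conjectured that part 3 holds for the dilates of every nonnegative, even, radially decreasing kernel of integral one. They proved this when $f$ is a characteristic function.

### What is new

We give a shorter and more elementary proof of Theorem 1, contained entirely in Section 2. The idea is to approximate $u^*$ by
$$m(x)=\max_{t\ge\varepsilon}\big(u(x,t)-\varepsilon\log(t/\varepsilon)\big).$$
The penalty is unbounded, so the maximum is attained. It is strictly increasing and strictly concave, so the equation gives $\Delta u\ge c>0$ at an interior maximum. This strict inequality survives the passage to finite differences, and one summation by parts then handles all finite exponents in the theorem.

| Ingredient of the proof in [CFS] | Replacement |
|---|---|
| Continuity of $u^*$ and large-time behaviour of $u$ (Lemmas 5(i), 6) | Not needed |
| Subharmonicity, through a Dirichlet problem and the maximum principle (Lemma 7) | Second derivative test in $t$ |
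| For $d>1$: Kinnunen's Sobolev bound, and integration by parts for nonsmooth subharmonic functions (Lemma 8, taken from [CS]) | Formula (5) |
| For $d=1$: decomposition into intervals and an iteration over tangent lines (Lemma 10) | The same formula (5) |
| Reduction to Lipschitz data (Lemma 9), and a separate construction of the weak derivative in part 2 | The limit $\varepsilon\to0$ |

Section 3 shows that this proof also gives the other three theorems of [CFS]. Section 4 proves the following result. It was posed as an open problem in [CFS, §1.2] and is, to my knowledge, new.

**Theorem 2.** For $1<\alpha<2$, Theorem 1 holds for the kernels $\widehat{\varphi_t}(\xi)=e^{-t(2\pi|\xi|)^\alpha}$.

These kernels are dilates of $\varphi_1$, so they give new cases of the conjecture in [CW].

Several devices below have precedents. Testing against the gap between the maximal function and the datum comes from [CS], and [BES] combines it with the tangent-line inequality for a convex energy. Working at a maximizing parameter is familiar from Luiro [L]. Penalization and touching by smooth functions are standard for viscosity solutions [CIL].

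## 2. Proof of Theorem 1

### Preliminaries

We use the law $\varphi_s*\varphi_t=\varphi_{s+t}$ and the following property.

> **(K)** Each $\varphi_t$ is nonnegative, radially decreasing and of integral one. The function $(x,t)\mapsto\varphi_t(x)$ is smooth. It and each of its partial derivatives are $O((1+|x|)^{-d-1})$, uniformly for $t$ in compact subsets of $(0,\infty)$.

For $a=0$ the kernel is Gaussian and (K) is clear. For $a>0$, take $y=t/\sqrt a$ and $\lambda=4\pi^2|\xi|^2+b^2/(4a)$ in the classical formula
$$e^{-y\sqrt\lambda}=\frac{y}{\sqrt{4\pi}}\int_0^\infty e^{-\lambda s-y^2/(4s)}s^{-3/2}\,ds .$$
Fourier inversion gives
$$\varphi_t(x)=\frac{t\,e^{bt/(2a)}}{\sqrt a\,(4\pi)^{(d+1)/2}}\,F\Big(|x|^2+\frac{t^2}a\Big),\qquad F(r)=\int_0^\infty e^{-r/(4s)-b^2s/(4a)}s^{-(d+3)/2}\,ds .$$
The function $F$ is positive and decreasing. Differentiating and then dropping the factor $e^{-b^2s/(4a)}$ gives $|F^{(k)}(r)|\le C_kr^{-k-(d+1)/2}$. Together with $\widehat{\varphi_t}(0)=1$, this proves (K).

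Replacing $f$ by $|f|$ increases none of the right-hand sides in the theorem, so assume $f\ge0$. If $p=\infty$, each $u(\cdot,t)$ is bounded by $\|f\|_\infty$ and is $\|\nabla f\|_\infty$-Lipschitz. Both properties pass to the supremum, which settles this case.

In the remaining cases, $f\in L^q$ for some $1\le q\le\infty$, and $\nabla f$ is either in $L^p$ with $p<\infty$ or is a finite measure. By (K), on each slab $\mathbb R^d\times[\varepsilon,T]$ with $0<\varepsilon<T<\infty$, the function $u$ is smooth, and it and each of its derivatives are bounded. By the definition of $\mu$,
$$\Delta u=bu_t-au_{tt}.\tag{1}$$
Since $\Delta u=\sum_j\partial_j\varphi_t*\partial_jf$, we also have
$$\sup_{\varepsilon\le t\le T}|\Delta u(x,t)|\le C\big((1+|\cdot|)^{-d-1}*|\nabla f|\big)(x)\longrightarrow0\qquad\text{as }|x|\to\infty.\tag{2}$$

For $h>0$, define
$$D_j^\pm v(x)=\frac{v(x\pm he_j)-v(x)}{\pm h},\qquad \Delta_hv=\frac1h\sum_{j=1}^d\big(D_j^+v-D_j^-v\big).$$
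Thus $\Delta_h$ is the usual discrete Laplacian.

### Step 1. The second derivative test

Fix $\varepsilon>0$ and put
$$g=u(\cdot,\varepsilon),\qquad \psi(t)=\varepsilon\log(t/\varepsilon),\qquad m(x)=\sup_{t\ge\varepsilon}\big(u(x,t)-\psi(t)\big).$$
Then $0\le g\le m\le u^*$. Also $m\to u^*$ at every point as $\varepsilon\to0$, because $\psi(t)\to0$ for each fixed $t$.

For $t>\varepsilon$ we have $u(\cdot,t)=\varphi_{t-\varepsilon}*g\le\|g\|_\infty$. Choose $T$ with $\psi(T)>\|g\|_\infty$. Then for every $x$ the supremum defining $m(x)$ is attained in $[\varepsilon,T)$. In particular, $m$ is Lipschitz.

**Claim.** *The set $A=\{m>g\}$ is bounded, and $\Delta_hm\ge0$ on $A$ for all sufficiently small $h$.*

Let $x\in A$, and let $t$ be a maximizing time. Then $\varepsilon<t<T$, so $u_t(x,t)=\varepsilon/t$ and $u_{tt}(x,t)\le-\varepsilon/t^2$. By (1),
$$\Delta u(x,t)\ge c>0,\tag{3}$$
where $c=\varepsilon(b/T+a/T^2)$ does not depend on $x$. By (2), $A$ is bounded.

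Moreover, $m\ge u(\cdot,t)-\psi(t)$ everywhere, with equality at $x$. Hence Taylor's formula gives
$$\Delta_hm(x)\ge\Delta_hu(x,t)\ge c-Ch ,$$
where $C$ depends only on $d$ and a bound for the third derivatives of $u$ on the slab. This proves the claim.

### Step 2. Summation by parts

If $d=1$, let $\Phi:\mathbb R\to[0,\infty)$ be any convex function, with right derivative $\Phi'$. If $d>1$, let $\Phi(s)=s^2$. For small $h$, the claim gives
$$S:=\sum_j\big(\Phi'(D_j^+m)-\Phi'(D_j^-m)\big)\ge0\qquad\text{on }A.\tag{4}$$
Indeed, for $d=1$ this holds because $\Phi'$ is nondecreasing, and for $d>1$ we have $S=2h\Delta_hm$.

The function $w=m-g$ is nonnegative and vanishes outside $A$. Convexity, a translation of the integration variable, and (4) give
$$\sum_j\int\big(\Phi(D_j^+m)-\Phi(D_j^+g)\big)\le\sum_j\int\Phi'(D_j^+m)\,D_j^+w=-\frac1h\int wS\le0.\tag{5}$$
All integrands here are bounded and compactly supported.

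Since $D_j^+g$ is an average of translates of $\partial_jg$, Jensen's inequality gives $\int\Phi(D_j^+g)\le\int\Phi(\partial_jg)$. Since $m$ is Lipschitz, $D_j^+m\to\partial_jm$ almost everywhere as $h\to0$. Fatou's lemma therefore yields
$$\sum_j\int\Phi(\partial_jm)\le\sum_j\int\Phi(\partial_jg).\tag{6}$$
If $f\in W^{1,p}$, then $\partial_jg=\varphi_\varepsilon*\partial_jf$, and Jensen's inequality gives further
$$\sum_j\int\Phi(\partial_jm)\le\sum_j\int\Phi(\partial_jf).\tag{7}$$

### Step 3. Letting $\varepsilon\to0$

**Parts 1 and 4, with $p<\infty$.** Taking $\Phi(s)=|s|^p$ in (7) gives $\|\nabla m\|_p\le\|\nabla f\|_p$. By (K), $u^*$ is at most the Hardy–Littlewood maximal function of $f$, so $u^*\in L^p$ [S1, Chapters I and III]. Hence $m\to u^*$ in $L^p$ by dominated convergence. Weak compactness of the gradients gives $u^*\in W^{1,p}$ and $\|\nabla u^*\|_p\le\|\nabla f\|_p$.

**Part 3.** Taking $\Phi(s)=|s|$ in (6) gives $V(m)\le V(g)$. Also $V(g)\le V(f)$, since $g$ is an average of translates of $f$. Variation is lower semicontinuous under pointwise convergence, so $V(u^*)\le V(f)$.

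**Part 2.** Clearly $u^*\le\|f\|_\infty<\infty$. Take $\Phi(s)=(|s|-\lambda)_+$ in (7), where $\lambda\ge0$. Since $|m'|\le\lambda+\Phi(m')$, any finitely many disjoint intervals $(x_i,y_i)$ satisfy
$$\sum_i|u^*(y_i)-u^*(x_i)|=\lim_{\varepsilon\to0}\sum_i|m(y_i)-m(x_i)|\le\lambda\sum_i(y_i-x_i)+\int(|f'|-\lambda)_+ .$$
The last integral tends to zero as $\lambda\to\infty$, so $u^*$ is absolutely continuous. Taking $\lambda=0$ gives $\|(u^*)'\|_1=V(u^*)\le\|f'\|_1$.

This completes the proof of Theorem 1. ∎

## 3. The other theorems of [CFS]

The following statements are Theorems 2–4 of [CFS].

**Theorem 3.**

- **(a)** Theorem 1 holds on the torus $\mathbb T^d$, with $f$ identified with its periodic extension.
- **(b)** Theorem 1 holds on the sphere $\mathbb S^d$ when $u$ is the heat flow of $|f|$. It also holds when $u(x,t)=H(e^{-t}x)$, where $H$ is the harmonic extension of $|f|$ to the unit ball.
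- **(c)** For the Poisson kernel on $\mathbb R$ and any $\theta\ge0$, parts 1–3 of Theorem 1 hold for $u^*(x)=\sup\{u(y,t):t>0,\ |y-x|\le\theta t\}$.

As before, assume $f\ge0$. In (a) and (b) we have $u(\cdot,t)=P_tf$ for a symmetric Markov semigroup $P_t$ with a smooth kernel. For such semigroups, Stein's maximal theorem [S2, Chapter III] states that $\sup_t|P_tf|\in L^p$ whenever $f\in L^p$ and $p>1$. In (c), $u^*$ is at most a constant times the vertical maximal function, because $\varphi_t(x+y)\le C_\theta\varphi_t(x)$ for $|y|\le\theta t$. These facts supply the integrability used in Step 3.

**Proof of (a).** Repeat Section 2, integrating over $\mathbb T^d$. Estimate (2) is unnecessary because the space is compact. ∎

**Proof of (b).** Equation (1) holds with the spherical Laplacian. For the heat flow, $(a,b)=(0,1)$. For the harmonic extension, polar coordinates give $(a,b)=(1,d-1)$.

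Let $X_j$ run through the vector fields $x_k\partial_l-x_l\partial_k$, for $1\le k<l\le d+1$. Let $R_j^h$ be the rotations they generate. These rotations preserve surface measure and commute with $P_t$, and
$$\Delta=\sum_jX_j^2,\qquad |\nabla v|^2=\sum_j(X_jv)^2 .$$
Steps 1–3 therefore apply with $R_j^{\pm h}x$ in place of $x\pm he_j$, with $X_j$ in place of $\partial_j$, and with $P_t$ in place of convolution by $\varphi_t$. For $d=1$ there is only one field, as (4) requires. Again (2) is unnecessary.

For $p=\infty$ and points $x,y$, choose a rotation $R$ with $Rx=y$ that moves no point farther than $\operatorname{dist}(x,y)$. Then
$$|u(y,t)-u(x,t)|=|P_t(f\circ R-f)(x)|\le\|\nabla f\|_\infty\operatorname{dist}(x,y),$$
and this Lipschitz bound passes to the supremum. ∎

**Proof of (c).** The case $p=\infty$ is unchanged. Otherwise, keep $g,\psi,T$ from Step 1, put $U(x,t)=u(x,t)-\psi(t)$, and define
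$$m(x)=\max\{U(x+\beta s,\varepsilon+s):s\ge0,\ |\beta|\le\theta\}.$$
As before, the maximum is attained with $\varepsilon+s<T$. The function $m$ is Lipschitz, satisfies $g\le m\le u^*$, and tends pointwise to $u^*$.

Let $x\in A=\{m>g\}$. The maximum is attained at a point $z=(x,\varepsilon)+se$, with $e=(\beta,1)$ and $s>0$. Thus $\partial_eU(z)=0$ and $\partial_e^2U(z)\le0$. In particular, $\partial_e^2u(z)\le-\varepsilon/T^2$. As in (2), the derivatives $u_{xt}$ and $u_{xx}=-u_{tt}$ vanish at infinity on the slab. Hence $A$ is bounded.

The vector
$$n=\frac{(1,-\beta)}{1+\beta^2}=(1,0)-ke,\qquad k=\frac{\beta}{1+\beta^2},$$
is orthogonal to $e$. Since $U_{xx}+U_{tt}=\varepsilon/t^2$, it follows that
$$\partial_n^2U(z)\ge c:=\frac{\varepsilon}{T^2(1+\theta^2)}.$$
For small $h$ there are two cases, with constants independent of $x$.

- If $s\ge h$, the points $z\pm hn=(x\pm h,\varepsilon)+(s\mp kh)e$ are admissible for $m(x\pm h)$. Hence $\Delta_hm(x)\ge c-Ch\ge0$, and so $S(x)\ge0$.
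- If $s<h$, then $w(x)=U(z)-U(z-se)\le Ch^2$, because $\partial_eU(z)=0$.

Since $m$ is Lipschitz, $S$ is bounded independently of $h$. Since $A$ is bounded, (5) holds with $O(h)$ in place of its final zero. This still gives (6) and (7), and Step 3 applies. ∎

## 4. Fractional heat kernels: proof of Theorem 2

Section 2 used equation (1) only to obtain (3). It therefore suffices to verify (K) and (3) for $\mu=(2\pi|\xi|)^\alpha$.

**Property (K).** By Bernstein's theorem, the completely monotone function $e^{-\lambda^{\alpha/2}}$ is the Laplace transform of a probability measure $\nu$ on $(0,\infty)$. Consequently
$$\varphi_t(x)=t^{-d/\alpha}G_d\big(t^{-2/\alpha}|x|^2\big),\qquad G_d(r)=\int(4\pi s)^{-d/2}e^{-r/(4s)}\,d\nu(s).$$
The function $G_d$ is positive and decreasing, and $G_d'=-\pi G_{d+2}$.

In every dimension, $\varphi_1$ is bounded because its Fourier transform is integrable. It is also $O(|x|^{-d-\alpha})$ at infinity [BG, Theorem 2.1]. Applying this in dimension $d+2k$ gives
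$$|G_d^{(k)}(r)|\le C_k(1+r)^{-k-(d+\alpha)/2}.$$
The chain rule now gives (K).

**Inequality (3).** Put $\gamma=2/\alpha\in(1,2)$. We use the classical Marchaud–Balakrishnan formula for fractional powers:
$$\int_0^\infty\big(e^{-s\mu}-1+s\mu\big)\frac{ds}{s^{1+\gamma}}=\kappa\mu^\gamma=4\pi^2\kappa|\xi|^2 .$$
It follows by scaling, with $\kappa\in(0,\infty)$ the value of the integral at $\mu=1$. Multiply by $e^{-t\mu}$ and invert the Fourier transform to obtain
$$\kappa\,\Delta\varphi_t=\int_0^\infty\big(\varphi_t+s\,\partial_t\varphi_t-\varphi_{t+s}\big)\frac{ds}{s^{1+\gamma}}.$$
This integral converges absolutely in $L^1\cap L^\infty$. Indeed, the expression in parentheses has norm $O(s^2)$ for $s\le1$, by (K). It has norm $O(s)$ for $s\ge1$, since $\|\varphi_{t+s}\|_q\le\|\varphi_t\|_q$ for every $q$. We may therefore convolve with $f$:
$$\kappa\,\Delta u(x,t)=\int_0^\infty\big(u(x,t)+s\,u_t(x,t)-u(x,t+s)\big)\frac{ds}{s^{1+\gamma}}.$$

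At a maximizing time $t\in(\varepsilon,T)$ in Step 1, we have
$$u_t(x,t)=\varepsilon/t,\qquad u(x,t+s)-u(x,t)\le\varepsilon\log(1+s/t)\quad\text{for all }s>0.$$
Substituting $s=t\sigma$ gives
$$\kappa\,\Delta u(x,t)\ge\frac{\varepsilon}{T^{\gamma}}\int_0^\infty\big(\sigma-\log(1+\sigma)\big)\frac{d\sigma}{\sigma^{1+\gamma}}>0 .$$
The lower bound does not depend on $x$. This is (3), and Theorem 2 follows. ∎
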